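\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{\bf Uniform Ellipticity Does Not Make Coupled Forward Backward Stochastic Volterra Integral Equations Well-Posed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract.} Uniform ellipticity makes coupled Markovian forward-backward SDEs uniquely solvable on every time horizon, by theorems of Ma--Protter--Yong and Delarue. Wang--Yong--Zhang extended the underlying PDE method to forward-backward stochastic Volterra integral equations (FBSVIEs) and left the well-posedness of the coupled equations open. We show that ellipticity and Lipschitz continuity do not suffice for the fractional kernel, whatever the Hurst index $H\in(0,1)\setminus\{1/2\}$. In our counterexample the coefficients are deterministic and depend only on the current state, the forward drift and the terminal value vanish, and the generator does not involve $Z$. The proof combines an instability of a one-dimensional quasilinear heat equation with the ability of the forward curve to store arbitrarily many increments of the noise.

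\medskip
{\bf Keywords.} Coupled forward-backward stochastic Volterra integral equation, fractional kernel, four step scheme, decoupling field, ill-posedness.

\medskip
{\bf AMS Subject Classifications.} 60H20, 60H10, 60G22, 35K59.
\end{quote}

\section{Introduction}

Fix $T>0$ and a Brownian motion $W$ with its augmented filtration. A coupled Markovian {\it forward-backward stochastic differential equation} (FBSDE) has the form
\begin{equation}\label{FBSDE}
dX_t=b(t,X_t,Y_t)dt+\sigma(t,X_t,Y_t)dW_t,\quad dY_t=-f(t,X_t,Y_t,Z_t)dt+Z_tdW_t,\quad Y_T=g(X_T).
\end{equation}
Lipschitz conditions alone give well-posedness only for small $T$ \cite{Ant}. The basic global result is that uniform ellipticity of $\sigma$ removes this restriction, under mild growth conditions. It is due to Ma--Protter--Yong \cite{MPY} for smooth coefficients and to Delarue \cite{Del} for Lipschitz ones. One writes $Y_t=u(t,X_t)$, where the {\it decoupling field} $u$ solves a quasilinear parabolic system. The Krylov--Safonov estimate \cite{KS} gives a H\"older bound for $u$, and a gradient bound follows.

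Wang--Yong--Zhang \cite{WYZ} developed this method for {\it forward-backward stochastic Volterra integral equations} (FBSVIEs). Their decoupling field is a function of the forward curve of Viens--Zhang \cite{VZ}, and it solves a path dependent PDE. They prove \cite[Theorem 5.1]{WYZ} that a coupled FBSVIE with smooth coefficients is well-posed on any horizon if this PDE has a classical solution with bounded gradient. They leave open both the existence of such a solution and well-posedness in general. The natural answer would be a Volterra version of Delarue's theorem. We show that it is false, already for the kernel of rough volatility theory.

Let $H>0$ and $\gamma:=H-\frac12$, and let $W$ be three-dimensional. Given $t_0\in[0,T)$ and an initial curve $X^0\in C([0,T];\R^3)$, consider on $[t_0,T]$
\begin{equation}\label{FBSVIE}
\left\{\begin{aligned}
X_t&=X^0_t+\int_{t_0}^t(t-s)^{\gamma}\sigma(s,Y_s)dW_s,\\
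Y_t&=\int_t^T\varphi(s,\bar Y_s)ds-\int_t^TZ_sdW_s,\\
\bar Y_t&=\int_t^T\big[\mu(t,s)\cdot X_s+\psi(t,s,\bar Y_s)\big]ds-\int_t^T\bar Z^t_sdW_s .
\end{aligned}\right.
\end{equation}
Here $Y$ and $\bar Y$ are scalar. Solutions are square integrable and adapted to the augmented filtration of $W-W_{t_0}$. This is a state dependent case of the coupled system in \cite[Section 5.1]{WYZ}.

\begin{theorem}\label{main}
Let $T>0$, $H>0$ and $H-\frac12\notin\{0,1,2,\dots\}$. There are bounded deterministic Borel coefficients $\sigma=\diag(\sigma_1,\sigma_2,1)$, $\varphi$, $\psi$, $\mu$ such that
\begin{enumerate}[\rm(i)]
\item $\frac12\le\sigma_1,\sigma_2\le2$, and $\sigma,\varphi,\psi$ are Lipschitz in their last argument, uniformly in time;
\item $\mu$ and $\psi$ are uniformly continuous in $t$, uniformly in their other arguments;
\end{enumerate}
and for which \eqref{FBSVIE} is not well-posed. More precisely, at least one of the following holds:
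\begin{enumerate}[\rm(a)]
\item for some $t_0>0$ and some $X^0$, system \eqref{FBSVIE} has no solution or more than one;
\item for $t_0=0$ and $X^0=0$, it has a solution with $Y_0=1$ and a solution with $Y_0=-1$.
\end{enumerate}
\end{theorem}

We describe the construction. Stage $l$ occupies a short time window beginning at $t_l=4^{-l}$, and the noise of that window is recorded by $l+2$ linear functionals of the forward curve. At the end of the window, $Y$ is essentially a prescribed function $\Phi_l$ of these functionals, with oscillation of order one. The Lipschitz constant of $\Phi_l$ with respect to the curve is far too large for the generator to produce it. The generator can only add a tiny number, whose sign depends on the functionals of the earlier stage $l+1$. Going backward in time, stage $l$ turns this sign into $\Phi_{l+1}$ in three steps.

$\bullet$ A one-dimensional quasilinear heat equation amplifies the tiny number to a fixed size. Its gain is an arbitrarily high power of the cost of setting it up.

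$\bullet$ The amplified value changes the volatility, which is measured by $l$ squared increments. This drives $Y$ almost to the end of its range, and the losses of range are summable in $l$. Here we use that the number of functionals is unbounded. For a Markovian equation, the Krylov--Safonov estimate forces a fixed proportional loss at every scale.

$\bullet$ The functionals cannot be made blind to still earlier noise, because the kernel is analytic. A fixed point argument makes the resulting error vanish to high order, and the generator then cancels it exactly on all likely states.

Section \ref{sect-pre} contains the tools. Section \ref{sect-amp} constructs the amplifier, and Section \ref{sect-stage} analyzes one stage. In Section \ref{sect-proof} the stages are joined and Theorem \ref{main} is proved. Remark \ref{rem-scope} states what the theorem leaves open.

\subsection{Related literature}

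The earlier results on coupled Volterra systems that we know of need a short horizon or additional structure. Hamaguchi \cite{Ham} treats small $T$. Wang--Yong--Zhou \cite{WYZh} treat linear systems arising in linear-quadratic control. Li--Wang--Yong \cite{LWY} obtain global solvability of deterministic nonlinear systems under a non-local monotonicity condition. For FBSDEs with random or path dependent coefficients, well-posedness is derived from a Lipschitz decoupling field in Ma--Wu--Zhang--Zhang \cite{MWZZ}, Fromm--Imkeller \cite{FI} and Hu--Ren--Touzi \cite{HRT}. The Krylov--Safonov theory has recently been extended to kinetic equations \cite{HZ,Loh}. Their degeneracy resembles that of the forward curve, but their state space has finite dimension.

Two of our tools have precedents. Lemma \ref{lem-weight} is a quantitative approximation property of the fractional integral, in the spirit of Dipierro--Savin--Valdinoci \cite{DSV} and R\"uland--Salo \cite{RS}. The use of a Fourier norm to write a function as a superposition of ridge functions goes back to Barron \cite{Bar}.

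\section{Preliminaries}\label{sect-pre}

Throughout, $\sigma$ is diagonal with entries in $[\frac12,2]$. We call a time $t$ {\it idle} if $\sigma(t,\cdot)$ is the identity matrix.

\subsection{Linear functionals of the forward curve}

The forward curve is $\widetilde X^s_t:=\E_t[X_s]$, $s\ge t$. A {\it weight} is a bounded Borel function $m:[0,T]\to\R^3$. For $t$ to the left of its support, the associated {\it coordinate} $x_t:=\int m(s)\cdot\widetilde X_t^sds$ satisfies, by the stochastic Fubini theorem,
\begin{equation}\label{coord}
dx_t=F(t)\cdot\sigma(t,Y_t)dW_t,\qquad F(t):=\int m(s)(s-t)^\gamma ds .
\end{equation}
We call $F=(F^1,F^2,F^3)$ the {\it coupling} of the coordinate. For every adapted $Y$,
\begin{equation}\label{tail}
\PP\Big(\sup_{t\le s\le t'}|x_s-x_t|\ge r\,\Big|\,\mathcal F_t\Big)\le2\exp\Big(-\frac{r^2}{8\int_t^{t'}|F|^2}\Big).
\end{equation}

For a bounded function $g$ on $\R$, put $g_D(z):=\sqrt{D/\pi}\int g(y)e^{-D(z-y)^2}dy$. Then
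\begin{equation}\label{gD}
|g_D(z)|\le\|g\|_\infty\exp\big(D(\operatorname{Im}z)^2-D\operatorname{dist}(\operatorname{Re}z,\operatorname{supp}g)^2\big),\qquad z\in\mathbb C .
\end{equation}
The next lemma is the only place where we use that $\gamma$ is not an integer.

\begin{lemma}\label{lem-weight}
There are $A>6$, $C_0\ge1$ and $C$, depending only on $H$, with the following property. Let $|g|\le1$ be supported in $[-2,2]$, and let $D$ be a positive multiple of $4$. Then there is a scalar function $m$ supported in $[4+A,4+2A]$, with $|m|\le e^{C_0D}$, such that $F(z)=\int m(s)(s-z)^\gamma ds$ satisfies, for complex $z$,
\[
|F(z)-g_D(z)|\le Ce^{-D/2}\ \text{ if }|z-4|\le6,\qquad |F(z)|\le C|z-4|^{D/4}\ \text{ if }|z-4|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
By \eqref{gD}, $|g_D|\le e^{-D}$ on $|z-4|\le1$ and $|g_D|\le e^{DA^2}$ on $|z-4|\le A$. So the Taylor coefficients $a_j$ of $g_D$ at $4$ satisfy $|a_j|\le\min(e^{-D},e^{DA^2}A^{-j})$. With $v=A/(s-4)$, those of $F$ are
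\[
(-A)^{-j}\binom\gamma j\int_{1/2}^1\tilde m(v)v^jdv,\qquad\tilde m(v):=A^{\gamma+1}v^{-\gamma-2}m(4+A/v).
\]
The binomial coefficients are bounded and nonzero, and they decay at most polynomially. The orthonormal polynomials on $[\frac12,1]$ of degree at most $q$ have coefficients bounded by $C^q$. Expanding $\tilde m$ in them, we can prescribe its moments of order $0,\dots,q$, with $|\tilde m|$ at most $C^q$ times the largest of these moments.

Hence we can make the $j$th coefficient of $F$ equal to $0$ for $j<D/4$, and to $a_j$ for $D/4\le j\le q$, with $|\tilde m|\le C_1^qe^{DA^2}$. Here $C_1\ge1$ depends only on $H$. Take $A:=6eC_1$ and $q:=\lceil(A^2+1)D\rceil$. On $|z-4|\le6$, the terms of order $j>q$ of either series sum to at most $Ce^{DA^2}(6C_1/A)^q\le Ce^{-D}$. The omitted terms of $g_D$ sum to at most $e^{-D}6^{D/4}\le e^{-D/2}$. This gives the first estimate. The second holds because the coefficients of $F$ are bounded by $C$ and vanish for $j<D/4$.
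\end{proof}

\subsection{Trigonometric series as generators}

For a series $h(x)=\sum_jc_j\cos(k_j\cdot x+b_j)$ on $\R^N$, put $\|h\|_*:=\sum_j|c_j|(1+|k_j|_1)$.

\begin{lemma}\label{lem-fourier}
Let $0<s_i<r_i$. Suppose that $|\partial^\alpha h|\le K\prod_is_i^{-\alpha_i}$ on $\prod_i[-r_i,r_i]$ whenever all $\alpha_i\le3$. Then there is a trigonometric series $\tilde h$, equal to $h$ on $\prod_i[-r_i+s_i,r_i-s_i]$, with $\sup|\tilde h|\le\sup|h|$ and
\[
\|\tilde h\|_*\le K\Big(1+\sum_is_i^{-1}\Big)\prod_i\frac{Cr_i}{s_i},\qquad C\text{ absolute}.
\]
\end{lemma}

\begin{proof}
Multiply $h$ by a product of one-dimensional cutoffs varying on the scales $s_i$, and extend periodically. Integration by parts bounds the Fourier coefficient at $k\in\prod_i(\pi/r_i)\mathbb Z$ by $K\prod_iC\min(1,|s_ik_i|^{-3})$. Now sum over $k$.
\end{proof}

The derivative bounds will often come from Gaussian integration by parts. If $\zeta$ is Gaussian with covariance at least $\diag(s_i^2)$, then
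\begin{equation}\label{smooth}
\big|\partial^\alpha\E h(x+\zeta)\big|\le\sqrt{\alpha!}\ \prod_is_i^{-\alpha_i}\ \big(\E|h(x+\zeta)|^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem-insert}
Let $I=[s',s'']$ be an idle interval, $h$ a trigonometric series with $\|h\|_*<\infty$, and $\Xi\ge1$. Let $x$ be a vector of coordinates whose weights $m_i$ are supported to the right of $s''$. Then there are $\mu(s,\cdot)$ and $f(s,\cdot)$, $s\in I$, such that $\bar Y_s:=\int\mu(s,r)\cdot\widetilde X^r_sdr$ satisfies
\[
\E_{s'}\int_If(s,\bar Y_s)ds=\E_{s'}[h(x_{s''})],\qquad |f|,\ |\partial_yf|\le\frac{4\Xi\|h\|_*}{|I|},\qquad|\mu|\le\frac{\max_i\|m_i\|_\infty}\Xi .
\]
Moreover, $s\mapsto\mu(s,\cdot)$ is continuous in the uniform norm and vanishes at $s'$ and $s''$.
\end{lemma}

\begin{proof}
Put $a_j:=|c_j|(1+|k_j|_1)$. Choose $\varpi_j\in(0,1]$ tending to zero with $\sum_ja_j/\varpi_j\le2\|h\|_*$. Cut $I$ into consecutive intervals $I_j$ with lengths proportional to $a_j/\varpi_j$, and let $I_j^\circ$ be the middle half of $I_j$. For $s\in I_j^\circ$ put
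\[
\mu(s,\cdot):=\frac{\varpi_j\sum_ik_{j,i}m_i}{\Xi(1+|k_j|_1)},\qquad
f(s,y):=\frac{c_j}{|I_j^\circ|}\,e^{-\frac12\int_s^{s''}|\sum_ik_{j,i}F_i|^2}\cos\Big(\frac{\Xi(1+|k_j|_1)}{\varpi_j}\,y+b_j\Big).
\]
On the rest of $I_j$, let $f=0$ and interpolate $\mu$ linearly to zero at the endpoints. Since $I$ is idle, $f(s,\bar Y_s)=|I_j^\circ|^{-1}\E_s[c_j\cos(k_j\cdot x_{s''}+b_j)]$ on $I_j^\circ$. The assertions follow.
\end{proof}

\subsection{Finite-dimensional FBSDEs}

Let $F_1,\dots,F_N$ be bounded couplings. A {\it martingale pair} $(x,Y)$ on $[t,t']$ consists of a bounded martingale $Y$ and a process $x$ with $dx_i=F_i\cdot\sigma(s,Y_s)dW_s$. The following two facts are standard.

\begin{lemma}\label{lem-step}
Suppose that on $[t,t']$ only the entry $\sigma_e$ depends on $y$, with Lipschitz constant $G$. Let $h$ be bounded and $L_i$-Lipschitz in $x_i$, and assume
\begin{equation}\label{short}
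G\sum_iL_i\|F_i^e\|_{L^2(t,t')}\le\tfrac12 .
\end{equation}
Then from every initial time and point there is a unique martingale pair with $Y_{t'}=h(x_{t'})$. It satisfies $Y_s=U(s,x_s)$, where $U(s,\cdot)$ is $2L_i$-Lipschitz in $x_i$. Every martingale pair on $[t,t']$ satisfies
\[
|Y_t-U(t,x_t)|^2\le4\,\E_t|Y_{t'}-h(x_{t'})|^2 .
\]
\end{lemma}

\begin{proof}
Let $x^Y$ be the process driven by a given $Y$. By \eqref{short}, the map $Y\mapsto\E_\cdot[h(x^Y_{t'})]$ is a $\frac12$-contraction for the norm $\sup_s\|Y_s\|_{L^2}$. All assertions follow from this and from conditioning at intermediate times.
\end{proof}

Write $\mathcal L^y:=\partial_s+\frac12\sum_{i,j}\big(\sigma(s,y)F_i\cdot\sigma(s,y)F_j\big)\partial_{ij}$.

\begin{lemma}\label{lem-comp}
Let $\Psi$ be bounded, $C^2$ in $x$ and piecewise $C^1$ in $s$, with $\mathcal L^y\Psi(s,x)\ge0$ at $y=\Psi(s,x)$. Let $\Lambda(s,x)$ bound the Lipschitz constant of $y\mapsto\mathcal L^y\Psi(s,x)$. For a martingale pair on $[t,t']$ with a deterministic initial point, put $\Delta_s:=(\Psi(s,x_s)-Y_s)^+$.
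\begin{enumerate}[\rm(i)]
\item If $\Lambda=\Lambda(s)$, then $\Delta_t\le\exp(\int_t^{t'}\Lambda)\,\E[\Delta_{t'}]$.
\item If $\Lambda\le C(1+|x|^2)$ and $\Delta_{t'}=0$, then $\Delta\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the formulas of It\^o and Tanaka, $e^{\int\Lambda}\Delta$ is a local submartingale. This gives (i). In case (ii), \eqref{tail} shows that $e^{\int\Lambda}$ is integrable over all sufficiently short subintervals. Proceed backward through such intervals.
\end{proof}

\section{An Unstable Quasilinear Heat Equation}\label{sect-amp}

This section concerns $2\pi$-periodic solutions of
\begin{equation}\label{heat}
\partial_\tau V=\alpha(\tau,V)\,\partial_\theta^2V,\qquad1\le\alpha\le2,
\end{equation}
where $\alpha$ is smooth in $V$ and piecewise constant in $\tau$. Smooth data give classical solutions, the comparison principle holds, and $\sup|\partial_\theta V|$ does not increase \cite{LSU}. The point of the next result is that $Q$ is arbitrary and that $G$ and $c_*$ do not depend on $n$.

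\begin{proposition}\label{prop-amp}
For every $Q\ge1$ there are an integer $P\ge2$ and constants $G\ge1$, $c_*\in(0,\frac18)$ with the following property. For every $n\ge1$ there are smooth periodic functions $p^\pm$, a number $|y_*|\le\frac14$, and a coefficient $\alpha$ such that:
\begin{enumerate}[\rm(i)]
\item $|p^\pm|\le\frac14$, $\ 0\le p^+-p^-\le P^{-Qn}$, and $\|p^\pm\|_{C^3}\le P^{4n}$.
\item $|\partial_y\alpha|\le G$, and $\alpha(\tau,y)=1$ unless $|y|<\frac12$ and $\tau$ lies in one of $n$ intervals $\mathcal T_0,\dots,\mathcal T_{n-1}$. We have $|\mathcal T_i|\le GP^{-2i}$, and $\mathcal T_i$ is immediately preceded by an interval of length $P^{-2i}$ on which $\alpha\equiv1$. All these intervals lie in $[P^{-2n},G]$.
\item The solutions $V^\pm$ of \eqref{heat} with initial data $p^\pm$ satisfy $|\partial^2_\theta V^\pm|\le GP^{2i}$ on $\mathcal T_i$, and
\[
V^-\le y_*-2c_*,\qquad V^+\ge y_*+2c_*\qquad\text{for }\tau\ge G .
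\]
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $C$ and $c$ are absolute constants. On an interval where $\alpha=\alpha(y)$, let $\beta'=1/\alpha$. Then $\partial_\tau\beta(V)=\partial_\theta^2V$, so the mean of $\beta(V)$ is conserved. Any two solutions satisfy Kato's inequality
\begin{equation}\label{kato}
\partial_\tau|\beta(V)-\beta(\tilde V)|\le\partial_\theta^2|V-\tilde V| .
\end{equation}
In particular, their $L^1$ distance at most doubles over such an interval.

\smallskip
{\it Step 1. A gain by a fixed factor.} Let $e_0$ be a small absolute constant. Say that a pair $(V^0,V^1)$ has {\it type $(a,d)$} if $d$ is the mean of $V^1-V^0$ and, with $\bar y$ the mean of $V^0$ and for some $\theta_0$,
\[
\|V^0-\bar y-a\cos(\cdot-\theta_0)\|_{C^1}\le e_0a,\qquad\|V^1-V^0-d\|_{C^1}\le d/100 .
\]
Fix an even smooth $\alpha_0:\R\to[1,2]$, equal to $2$ on $[-\frac14,\frac14]$ and to $1$ outside $(-\frac12,\frac12)$. Given a pair of type $(a,d)$ with $0<d\le e_0a$, run \eqref{heat} with $\alpha=\alpha_0((y-\bar y)/a)$ for time $3$. Then run it with $\alpha\equiv1$ for a large absolute time $T_0\ge2$. We claim that the result has type $(a',d')$, where
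\begin{equation}\label{gain}
c_0a\le a'\le a,\qquad1.2\,d\le d'\le2d,\qquad c_0\in(0,1)\text{ absolute}.
\end{equation}

We may take $\theta_0=0$. Let $\hat V$ be the solution with data $\bar y+a\cos\theta$. By symmetry $\hat V-\bar y$ vanishes at $\pm\pi/2$, so by the maximum principle it lies between $e^{-2\tau}a\cos\theta$ and $e^{-\tau}a\cos\theta$. At time $3$, both $V^0$ and $V^1$ are within $Ce_0a$ of $\hat V$ in $L^1$. Their derivatives are bounded by $2a$, so they are within $C\sqrt{e_0}\,a$ of $\hat V$ uniformly. Hence at that time $|V^0-\bar y|,|V^1-\bar y|\le a/4$, and the first harmonic of $V^0$ has amplitude at least $e^{-6}a/2$.

Thus $\beta'=\frac12$ between $V^0$ and $V^1$ at time $3$. At time $0$ we have $\beta'=1$ between them wherever $|\cos\theta|\ge0.6$, which is more than half of the circle. Conservation of the mean of $\beta(V^1)-\beta(V^0)$ gives the bounds on $d'$. The heat flow preserves $d'$ and, for $T_0$ large, restores the two $C^1$ conditions. This proves \eqref{gain}.

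Enlarging $T_0$ and decreasing $c_0$, we also have the following. If $-\frac14\le V^0\le V^1\le\frac14$ and the first harmonic of $V^0$ has amplitude at least $\frac1{10}$, then heat flow for time $T_0$ produces a pair of type $(a,d)$ with $c_0\le a\le\frac12$.

\smallskip
{\it Step 2. Nesting.} For a large integer $M$ put
\[
P:=M^2,\qquad T_1:=T_0+M(3+T_0),\qquad d_0:=e_0(c_0/2)^{M+1},\qquad d_1:=1.2^Md_0 .
\]
By induction on $j$ we construct data $p^0_j\le p^1_j$ bounded by $\frac14$, and a coefficient on $[0,\tau_j]$, where $\tau_j:=T_1\sum_{i<j}P^{-2i}$. They will satisfy
\begin{equation}\label{nest}
p_j^1-p_j^0\le(200\cdot1.2^{-M})^j,\qquad\text{mean of }(V_j^1-V_j^0)(\tau_j)\ge d_1 .
\end{equation}
The interval $[0,\tau_j]$ consists of the {\it levels} $i=j-1,\dots,0$, in this order. Level $i$ has length $T_1P^{-2i}$ and contains $M$ nonlinear intervals. We start with $p^0_0=0$ and $p_0^1=d_1$.

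Given the objects of order $j$, let $p_j^s:=(1-s)p_j^0+sp_j^1$ for $s\in[0,1]$. Fix a periodic cutoff $\chi_0$ which, on $[-\pi,\pi]$, equals $1$ for $|\theta|\le\frac1{10}$ and $0$ for $|\theta|\ge\frac15$. Let $\tilde V^s$ be the solution on $[0,\tau_j/P^2]$ with coefficient $\alpha(P^2\tau,y)$ and data
\[
\tilde p^s(\theta):=\chi_0(\theta)\,p_j^s(P\theta)+\tfrac14(1-\chi_0(\theta))\cos\theta .
\]
Since $\tau_j/P^2\le CM^{-3}$ and $\alpha\le2$, at time $\tau_j/P^2$ this solution is uniformly close to $\frac14\cos\theta$ on $\frac14\le|\theta|\le\pi$ when $M$ is large. So its first harmonic has amplitude at least $\frac1{10}$. We show in Step 3 that
\begin{equation}\label{mass}
\text{mean of }(\tilde V^1-\tilde V^0)(\tau_j/P^2)\ge d_1/100 .
\end{equation}

The mean of $\tilde V^s(\tau_j/P^2)$ is continuous and nondecreasing in $s$. By \eqref{mass}, it increases by exactly $d_0$ on some interval $[s',s'']$ of length at most $200\cdot1.2^{-M}$. Put $p^0_{j+1}:=\tilde p^{s'}$ and $p^1_{j+1}:=\tilde p^{s''}$. Extend the coefficient by heat flow for time $T_0$, followed by $M$ applications of Step 1 to this pair. They are legitimate because $2^kd_0\le e_0c_0^{k+1}$ for $k\le M$. This proves \eqref{nest} for $j+1$.

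\smallskip
{\it Step 3. Proof of \eqref{mass}.} Let $s\in\{0,1\}$. The functions $V^s_j$ and $\tilde V^s(\tau/P^2,\theta/P)$ solve the same equation on $\R$, and their data agree for $|\theta|\le P/10$. Put $r_i:=\frac P{10}(1-2^{-i-1})$ and $\ell_i:=\sqrt{T_1}P^{-i}$. Let $\delta_i$ be the $L^1(-r_i,r_i)$ distance of the two functions at the end of level $i$, with $\delta_j=0$. Test \eqref{kato} on level $i$ against
\[
\rho(\theta):=\big(1+e^{(\theta-r_i)/\ell_i}+e^{(-\theta-r_i)/\ell_i}\big)^{-1},\qquad|\rho''|\le3\rho/\ell_i^2 .
\]
Each of the $M$ nonlinear intervals costs a factor $2$, and Gronwall's inequality costs an absolute factor. Therefore
\[
\delta_i\le C2^M\big(\delta_{i+1}+\ell_ie^{-(r_{i+1}-r_i)/\ell_i}\big),\qquad(r_{i+1}-r_i)/\ell_i\ge cM^{3/2}(i+1).
\]
For $M$ large this gives $\delta_0\le e^{-cM^{3/2}/2}\le d_1$, uniformly in $j$. The integral of $(V_j^1-V_j^0)(\tau_j)$ over $|\theta|\le P/20$ is at least $d_1(P/10-2\pi)$. Since $\tilde V^1\ge\tilde V^0$ everywhere, \eqref{mass} follows.

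\smallskip
{\it Step 4. Conclusion.} Fix $M$ so large that also $200\cdot1.2^{-M}\le P^{-Q}$. Take $p^-:=p^0_n$ and $p^+:=p_n^1$, and let $\alpha\equiv1$ after $\tau_n$. Each nesting multiplies the $C^3$ bound by at most $CP^3\le P^4$, so (i) holds.

Let $\mathcal T_i$ be level $i$ without its initial heat flow. All amplitudes used in Step 1 lie in $[c_0^{M+1},\frac12]$, and $|\bar y|\le\frac14$. This gives (ii). In the variables $(P^{2i}\tau,P^i\theta)$, level $i$ begins with heat flow for time $T_0$. It continues with $2M$ intervals whose coefficients have derivatives bounded in terms of $M$. So the bound on $\partial^2_\theta V^\pm$ follows from the classical estimates \cite{LSU}.

Finally, let $y_*$ be the midpoint of the two means at time $\tau_n$, and let $c_*:=d_1/8$. After a further time depending only on $M$, both solutions are within $c_*$ of their means. This completes (iii).
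\end{proof}

\section{One Stage of the Construction}\label{sect-stage}

With $C_0$ from Lemma \ref{lem-weight}, fix
\[
w:=\tfrac1{44}e^{-48(C_0+1)},\qquad Q:=\lceil500(C_0+1)/w^2\rceil,
\]
and then take $P,G,c_*$ from Proposition \ref{prop-amp}. From now on $C$ and $c$ denote positive constants independent of $l$, and $l\ge l_0$ with $l_0$ sufficiently large. Put
\begin{gather*}
t_l:=4^{-l},\qquad n_l:=l^{10},\qquad R_l:=1+1/l,\qquad\e_l:=P^{-8n_l},\\
D_l:=4\lceil8n_lw^{-2}\log P\rceil,\qquad\Xi_l:=e^{(C_0+1)D_l},\qquad\iota_l:=\Xi_{l+1}^{-13}.
\end{gather*}
These choices give
\begin{equation}\label{budget}
P^{32n_l}\le\Xi_l\le e^{Cn_l},\qquad(44w)^{D_l/4}\le\Xi_l^{-12},\qquad P^{-Qn_l}\le\iota_l .
\end{equation}
In this section we often drop the index $l$. We use the {\it local time} $z=t/t_l$ and rescale $W$ accordingly. If $m$ has coupling $F$, then the weight $t_l^{-\gamma-3/2}m(\cdot/t_l)$ has coupling $t_l^{-1/2}F(\cdot/t_l)$, which is $F$ in local time.

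\subsection{The coordinates}

The {\it window} of stage $l$ is $[1,1+11w]$. The window of stage $l-1$ is then $[4,4+44w]$. Define five zones $Z_i:=[1+(2i-1)w,\,1+2iw]$, $1\le i\le5$. Cut each of them into consecutive slots $Z_{i,0},\dots,Z_{i,l+1}$ of length $\ell:=w/(l+2)$, and put $e_{i,a}:=\ell^{-1/2}\one_{Z_{i,a}}$.

Stage $l$ has coordinates $x^l=(x_0,\dots,x_{l+1})$, and we write $\theta:=x_0$ and $u:=x_{l+1}$. The first two components of their weights are obtained from Lemma \ref{lem-weight}, extended by homogeneity to bounded $g$, with $D=D_l$ and the following functions $g$:
\[
\begin{array}{c|c|c}
&\text{first component}&\text{second component}\\ \hline
\theta&\sqrt{8G/w}\,\one_{Z_4}&n^{-1}(e_{1,0}+e_{3,0})+P^{-2n}e_{5,0}\\
x_a,\ 1\le a\le l&0&e_{2,a}+n^{-1}(e_{1,a}+e_{3,a}+e_{5,a})\\
u&0&e_{5,l+1}
\end{array}
\]
For $g=0$ we take the zero weight. The zone $Z_4$ will carry the amplifier, and $Z_2$ the measurement of volatility. The other zones provide Gaussian smoothing.

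The third component will separate the coordinates of different stages. Let $\nu\le2l^2$. For $0\le i\le\nu$, let $F^{(i)}$ be given by Lemma \ref{lem-weight} for $g(y)=(y/2)^i\one_{[-2,2]}(y)$. If $|z|\le\frac54$ and $y$ is real with $|y|\ge2$, then $\operatorname{Re}(z-y)^2\ge\frac7{16}+2(|y|-2)$. So on this disc $2^iF^{(i)}$ is within $e^{-D/3}$ of the polynomial $\E(z+\mathcal N/\sqrt{2D})^i$, where $\mathcal N$ is standard normal. The coefficients of this polynomial differ from those of $z^i$ by $O(\nu^2/D)=o(1)$ in $\ell^1$. Inverting a matrix close to the identity, we find $E_\nu=\sum_{i\le\nu}c_i2^iF^{(i)}$ with $\sum|c_i|\le2$ and
\begin{equation}\label{Enu}
E_\nu(z)=z^\nu+O(z^{\nu+1}),\qquad|E_\nu|\le C2^\nu\ \text{ on }[0,5]\cup\{|z|\le\tfrac54\}.
\end{equation}
We give $x_a$ the third coupling $\e_l4^{-\nu}E_\nu$, with $\nu=l^2+a$. The orders $\nu$ are distinct for all coordinates of all stages. In particular, the weights are linearly independent.

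Lemma \ref{lem-weight}, \eqref{gD} and \eqref{budget} give the following properties.
\begin{enumerate}[(F1)]
\item In real time, the weights are bounded by $\Xi_l/l$ and supported in $[0,T]$, to the right of the window of stage $l-1$.
\item On $[0,5]$ outside the window, all couplings are bounded by $2^{-l}\e_l$. The third components satisfy this bound inside the window too. So in real time the couplings are bounded by $\e_l$ on $[0,t_l]$.
\item On the window of stage $l-1$, all couplings are bounded by $\Xi_l^{-11}$.
\item Under the identity volatility, the increment of $(x_0,\dots,x_l)$ over $Z_1$, and over $Z_3$, has covariance between $(2n)^{-2}I$ and $Cn^{-2}I$. The contribution of $W^2$ to the increment of $x^l$ over $Z_5$ has covariance at least $\frac14\diag(P^{-4n},n^{-2},\dots,n^{-2},1)$.
\end{enumerate}
For (F4), note that $D\ell^2\ge cl^8$, so the Gram matrix of the functions $(e_{i,a})_D$ on $Z_i$ is $I+o(1)$.

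Let $s_l:=(1+9w)t_l$ be the real time at which $Z_5$ begins. Write $x^{\le l}:=(x^{l_0},\dots,x^l)$.

\begin{lemma}\label{lem-cov}
Divide the coordinates of each stage $j<l$ by $\e_j$, and the coordinate $\theta$ of stage $l$ by $P^{-2n_l}$. After this normalization, and under the identity volatility, the increment of $x^{\le l}$ over $[s_l,t_{l-1}]$ has covariance at least $e^{-l^6}I$.
\end{lemma}

\begin{proof}
Let $k=(k',k'')$ be a unit vector, where $k'$ refers to the stages $j<l$. Let $F$ be the coupling, in the local time of stage $l$, of the corresponding combination of normalized coordinates. If $|k'|\le e^{-l}$, then (F2) and (F4) give $\|F^2\|_{L^2(Z_5)}\ge1/(4n)$.

Suppose that $|k'|>e^{-l}$. A normalized coordinate of stage $j<l$ has third coupling $2^{j-l}4^{-\nu}E_\nu(4^{j-l}z)$, with $\nu<l^2$. The third couplings of stage $l$ vanish at $0$ to order at least $l^2$. By \eqref{Enu}, the Taylor coefficients of $F^3$ at the orders belonging to the stages $j<l$ are obtained from $k'$ by a triangular matrix. It has size at most $l^2$, bounded entries, and diagonal entries at least $e^{-Cl^3}$. Hence $\sup_{|z|\le1/2}|F^3|\ge e^{-Cl^5}$.

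We also have $|F^3|\le Cl^2$ on $|z|\le\frac54$. The two-constants theorem, in this disc slit along $[\frac98,\frac65]$, gives $\sup_{[9/8,6/5]}|F^3|\ge e^{-Cl^5}$ with a larger $C$. By Cauchy's bound for the derivative, the $L^2$ norm on that interval satisfies a bound of the same form. Since $[\frac98,\frac65]\subset[1+9w,4]$, the lemma follows.
\end{proof}

\subsection{The volatility}

Take $p^\pm,y_*,\alpha$ from Proposition \ref{prop-amp} with $n=n_l$. Let $F_0$ be the coupling of $\theta$, and put $\tau(z):=\frac12\int_z^4|F_0|^2$ and $z_*:=1+8.25w$. By \eqref{gD} we have $\tau(z_*)\le CP^{-4n}$, while $\tau(1+7.5w)>G$. So $\tau(z)\in[P^{-2n},G]$ forces $z\in[1+7.5w,z_*]$. On this interval
\[
F_0^1\ge cD^{-1/2}e^{-Dw^2/16}\ge P^{-3n},\qquad|F^2_0|+|F_0^3|\le P^{-8n}.
\]
There we define $\sigma_1$ by
\begin{equation}\label{sigma1}
\sigma_1(z,y)^2(F_0^1)^2+(F_0^2)^2+(F_0^3)^2=\alpha(\tau(z),y)\,|F_0|^2 .
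\end{equation}
Then $1\le\sigma_1^2\le3$, and $\sigma_1$ is $G$-Lipschitz in $y$.

On $Z_2$ we rescale once more, to {\it slot time} $t\in[0,l+2]$, in which $Z_{2,a}=[a,a+1]$. Put
\[
\varrho:=c_*/8000,\qquad\mathcal C:=\bigcup_{a=1}^l[a+\varrho,\,a+1-\varrho].
\]
Let $\mathsf s:\R\to[-1,1]$ be smooth and $(4/c_*)$-Lipschitz, with $\mathsf s(y)=\pm1$ for $\pm(y-y_*)\ge c_*/2$. On $\mathcal C$ put
\begin{equation}\label{sigma2}
\sigma_2(t,y)^2:=1+\lambda\,\mathsf s(y).
\end{equation}
The constant $\lambda\in(0,\frac1{10})$ is independent of $l$ and is fixed in Step 1 below. Everywhere else, $\sigma_1=1$ and $\sigma_2=1$. Doing this for all $l\ge l_0$ defines $\sigma$ on $[0,T]$, as required by Theorem \ref{main}(i). Note that
\begin{equation}\label{plateau}
\sigma(\cdot,y)=\sigma(\cdot,\pm1)\qquad\text{for }\pm y\ge\tfrac12 .
\end{equation}

\subsection{Transmission of a sign}

In this subsection $x=(\theta,x_1,\dots,x_l)$.

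\begin{proposition}\label{prop-stage}
There is a smooth function $\Phi_l(x)$ such that the martingale pairs on $[1,4]$ with terminal values $\Phi_l\pm\iota_l$ have Lipschitz decoupling fields $U^\pm$, and:
\begin{enumerate}[\rm(i)]
\item $|\Phi_l|\le R_{l-1}$, and $|\partial^\alpha\Phi_l|\le e^{l^2}P^{4n\alpha_0}$ on $|x|_\infty\le4n$ whenever all $\alpha_a\le3$.
\item Every martingale pair on $[1,z]$, $z\le4$, satisfies
\[
|Y_1-U^\pm(1,x(1))|^2\le e^{Cn}\,\E_1|Y_z-U^\pm(z,x(z))|^2 .
\]
\item $|U^\pm(1,x)\mp R_l|\le|x|^{Q+1}$ for $|x|\le\frac12$.
\item If $x$ starts from $0$ at time $0$ and is driven by the deterministic volatility $\sigma(\cdot,\pm1)$, then $\pm\Phi_l(x(4))\ge R_{l+1}$ with probability at least $1-e^{-cl}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
B:=10/\sqrt\varrho,\qquad q(x):=\sum_{a=1}^l(x_a^2+2Bx_a)-l,\qquad L:=\lambda(1-3\varrho)l .
\]
Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $|\chi^{(j)}|\le C^{j+1}(j!)^2$. Let $\chi_\pm:=\chi(\pm q-L)$ and $\chi_*:=\prod_{a=0}^l\chi(l^2+1-x_a^2)$.

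Let $\pi_\pm$ be polynomials in $x$ of degree at most $Q$, with coefficients bounded by $e^{-\sqrt l}$. They will be chosen in Step 5, and all estimates before then are uniform in this choice. Let $\zeta^\pm$ be the Gaussian increment of $x$ over $[1,4]$ under the volatility $\sigma(\cdot,\pm1)$. Define polynomials $\hat\pi_\pm$ by $\E\hat\pi_\pm(x+\zeta^\pm)=\pi_\pm(x)$. The covariance of $\zeta^\pm$ is bounded, so their coefficients are at most $l^Ce^{-\sqrt l}$. Set
\[
\Phi_l:=\chi_+\,(R_l+\chi_*\hat\pi_+)+\chi_-\,(-R_l+\chi_*\hat\pi_-)+(1-\chi_+-\chi_-)\,p^-(\theta).
\]
Since $|\chi_*\hat\pi_\pm|=o(l^{-2})$, assertion (i) holds. By \eqref{budget} and Proposition \ref{prop-amp}(i),
\begin{equation}\label{order}
\Phi_l+\iota_l\ge p^+(\theta)\ \text{ on }\{q\ge-L\},\qquad\Phi_l-\iota_l\le p^-(\theta)\ \text{ on }\{q\le L\}.
\end{equation}

{\it Step 1. Construction of $U^\pm$ and proof of {\rm(ii)}.} We go backward from $z=4$, and $|U^\pm|\le2$ throughout. On an idle interval the field is a Gaussian average. This increases neither the Lipschitz constants nor the constant in (ii).

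Consider the times at which $\tau(z)\in\mathcal T_i$. Only $\theta$ is coupled to $W^1$. By Proposition \ref{prop-amp}(ii) and \eqref{smooth}, the adjacent later idle interval makes the field $CP^i$-Lipschitz in $\theta$. This constant does not increase in an application of Lemma \ref{lem-step}. Indeed, take two solutions whose initial points differ only in $\theta$, by $h>0$. Their other coordinates coincide, and they solve the same Lipschitz SDE. So the difference of their $\theta$-components is a nonnegative martingale, and its absolute value has mean $h$. Since $\int|F_0|^2\le2GP^{-2i}$ over these times, a bounded number of steps satisfying \eqref{short} covers them. In total we need at most $Cn$ steps.

By (F4) and \eqref{smooth}, at the left end of $Z_3$ all Lipschitz constants are at most $Cn$. We cross each of the $l$ intervals of $\mathcal C$ in one step, so they remain at most $Cn2^l$. To verify \eqref{short} on the $a$th interval, use slot time. On $[a+\varrho,a+1-\varrho/2]$ the second coupling of $x_a$ is $1+o(1)$. By \eqref{gD}, those of the other coordinates are at most $e^{-l^7}$. Integration by parts in $W^2$ over the idle interval $[a+1-\varrho,a+1-\varrho/2]$ therefore gives
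\[
L_a\le C\varrho^{-1/2}+Cln2^le^{-l^7}
\]
at time $a+1-\varrho$, where the first constant is absolute. The Lipschitz constant of $\sigma_2$ is at most $4\lambda/c_*$. So \eqref{short} holds if $\lambda$ is small enough in terms of $c_*$, and we fix such a $\lambda$. Multiplying the stability constants of all the steps gives (ii).

\smallskip
In Steps 2--4 we treat $U^+$.

\smallskip
{\it Step 2. The field after $Z_2$.} Let $z_2$ be the right end of $Z_2$. We claim that
\begin{align}
U^+(z_2,x)&\ge y_*+c_*&&\text{if }q(x)\ge-L+\lambda\varrho l/2,\label{shelf}\\
U^+(z,x)&\ge\tfrac12&&\text{if }q(x)\ge L+\lambda\varrho l/2\text{ and }z\ge z_2.\label{top}
\end{align}
In the variables $(x_1,\dots,x_l)$, the sublevel sets of $q$ are concentric balls. So the points in \eqref{shelf} and \eqref{top} are at distance at least $c\sqrt l$ from $\{q\le-L\}$ and $\{q\le L+1\}$ respectively. After $z_2$, each $x_a$ with $a\ge1$ has quadratic variation at most $Cn^{-2}$. By \eqref{tail}, the solution reaches the set in question with probability at most $e^{-cn^2}$. This gives \eqref{top}.

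For \eqref{shelf}, apply Lemma \ref{lem-comp}(i) to $\Psi=V^+(\tau(z),\theta)$. Its hypothesis holds by \eqref{sigma1}, and Proposition \ref{prop-amp} gives $\int\Lambda\le Cn$. With \eqref{order} and $\tau(z_2)\ge G$ we obtain $U^+(z_2,x)\ge y_*+2c_*-e^{Cn-cn^2}$.

\smallskip
{\it Step 3. A barrier on $Z_2$.} We use slot time, and sums run over $1\le a\le l$. We have $\sum|F_a|\le1+o(1)$ and $\int|F_a|\le2$. On $\mathcal C$, both $\sum F_a^2$ (the sum of the second components) and $\sum|F_a|^2$ equal $1+o(1)$. The function $\mathsf v(t):=\int_0^t\sum|F_a|^2$ satisfies $\mathsf v(l+2)=l+o(1)$. Put
\begin{gather*}
\kappa:=\frac\lambda{10B^2}=\frac{\lambda\varrho}{1000},\qquad c_a(t):=1-16\kappa\int_t^{l+2}|F_a|,\\
S(t,x):=\sum\big(c_a(t)x_a^2+2Bx_a\big)-\mathsf v(t)-\lambda\int_t^{l+2}(1-10\varrho\one_{\mathcal C})+L-\frac{\lambda\varrho l}2 .
\end{gather*}
Choose a smooth $\Pi$ on $[-4,y_*+c_*]$, positive inside and zero at the endpoints, with $|\Pi'|\le1$ and $\Pi'=400\varrho$ on $[-4,y_*+c_*/2]$. This is possible because $400\varrho\cdot5=c_*/4$. Let $\Theta$ solve $\Theta'=\Pi(\Theta)$ with $\Theta(1)=-2$, and put $\Psi:=\Theta(\kappa S)$. We claim that
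\begin{equation}\label{barrier}
U^+\ge\Psi\qquad\text{on }Z_2 .
\end{equation}

At $t=l+2$ this follows from \eqref{shelf}, because $\Psi<y_*+c_*$ everywhere and $\Psi\le-2$ where $q<-L+\lambda\varrho l/2$. Next,
\[
\mathcal L^y\Psi=\kappa\,\Theta'(\kappa S)\Big[\mathcal L^yS+\frac\kappa2\,\Pi'(\Psi)\,\mathsf V\Big],\qquad\mathsf V:=\Big|\sum(2c_ax_a+2B)\,\sigma(t,y)F_a\Big|^2 .
\]
Let $\mathsf X:=\sum|F_a|x_a^2$. By the Cauchy--Schwarz inequality, $\mathsf V\le9B^2+32\mathsf X$ everywhere, and $\mathsf V\ge B^2-16\mathsf X$ on $\mathcal C$. Since $|c_a-1|\le32\kappa$,
\[
\mathcal L^yS\ge16\kappa\mathsf X+\lambda+\lambda\big(\mathsf s(y)-10\varrho\big)\one_{\mathcal C}-128\kappa-o(1).
\]
Take $y=\Psi$. If $t\in\mathcal C$ and $\Psi\le y_*+c_*/2$, the bracket is at least
\[
-10\lambda\varrho+200\kappa\varrho B^2-128\kappa-o(1)=10\lambda\varrho-128\kappa-o(1)>0 .
\]
In all other cases it is at least $\lambda-\frac92\kappa B^2-128\kappa-o(1)>0$. Lemma \ref{lem-comp}(ii) now gives \eqref{barrier}.

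\smallskip
{\it Step 4. The solution is Gaussian with high probability.} Let $z_1$ be the right end of $Z_1$. Start at $z_1$ from a point with $|x|\le1$, and use the deterministic volatility $\sigma(\cdot,1)$. Outside an event of probability $e^{-cl}$, this Gaussian process satisfies
\begin{equation}\label{typical}
\begin{aligned}
&\textstyle\sum x_a^2\le25l\quad\text{and}\quad\sum(x_a^2+2Bx_a)-\mathsf v(t)\ge-\lambda\varrho l&&\text{throughout }Z_2,\\
&q(x)\ge L+\lambda\varrho l/2\quad\text{and}\quad|x|_\infty\le l&&\text{throughout }[z_2,4].
\end{aligned}
\end{equation}
To see this, note that the mean of $\sum(x_a^2+2Bx_a)-\mathsf v(t)$ is at least $-C\sqrt l$ on $Z_2$. After $z_2$, the mean of $q$ is $L+\lambda\varrho l+O(\sqrt l)$. Put $r^2:=\sum(x_a+B)^2$. The supremum in time of $|r-(\E r^2)^{1/2}|$ has bounded mean, by Doob's inequality for the martingale $r^2-\E r^2$. It is also a $C$-Lipschitz function of $W$ in the Cameron--Martin norm. By Gaussian concentration, deviations of order $\sqrt l$ have probability at most $e^{-cl}$. The bound on $\sum x_a^2$ follows in the same way, and the bound on $|x|_\infty$ follows from \eqref{tail}.

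On the event \eqref{typical} we have, throughout $Z_2$,
\[
S\ge-2\lambda\varrho l-\lambda\big[(1-9\varrho)l+2\big]+\lambda(1-3\varrho)l-\lambda\varrho l/2\ge\lambda\varrho l .
\]
Hence $U^+\ge y_*+c_*/2$ along the path on $Z_2$, by \eqref{barrier}. Afterwards $U^+\ge\frac12$ along the path, by \eqref{top}. So $\sigma(\cdot,U^+)=\sigma(\cdot,1)$ along the whole path. By pathwise uniqueness, the path is the forward component of the martingale pair on this event. Its terminal value is then $R_l+\hat\pi_+(x(4))+\iota_l$. Therefore
\begin{equation}\label{almost}
U^+(z_1,x)=R_l+\E\hat\pi_+(x+\zeta')+O(e^{-cl}),\qquad|x|\le1,
\end{equation}
where $\zeta'$ is the Gaussian increment over $[z_1,4]$. A process started from $0$ at time $0$ has $|x(z_1)|\le1$ outside an event of probability $e^{-cl}$, so (iv) also follows from \eqref{typical}.

The same arguments apply to $-U^-$. One replaces $y_*$ by $-y_*$ and $q$ by $-q$. In $S$ one changes the sign of $\sum(c_ax_a^2+2Bx_a)-\mathsf v$ and takes $c_a:=1+16\kappa\int_t^{l+2}|F_a|$.

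\smallskip
{\it Step 5. Choice of $\pi_\pm$.} Average \eqref{almost} and its analogue for $U^-$ over the noise on the idle interval $[1,z_1]$. We get
\[
U^\pm(1,x)=\pm R_l+\pi_\pm(x)+\mathsf r_\pm(x).
\]
For $|x|>1$ the error in \eqref{almost} is at most $C(1+|x|)^Q$. So (F4) and \eqref{smooth} show that, on $|x|\le\frac12$, the derivatives of $\mathsf r_\pm$ of order at most $Q+1$ are bounded by $Cn^{Q+1}e^{-cl}$.

Send $(\pi_+,\pi_-)$ to the Taylor polynomials of degree $Q$ at $0$ of $(-\mathsf r_+,-\mathsf r_-)$. This maps the cube of admissible coefficients into itself. It is continuous by (ii) and \eqref{smooth}. Brouwer's theorem gives a fixed point. For this choice, $U^\pm(1,\cdot)\mp R_l$ has zero Taylor polynomial of degree $Q$ at $0$, and Taylor's formula gives (iii).
\end{proof}

\section{Proof of the Main Theorem}\label{sect-proof}

\subsection{Encoding $\Phi_l$ by a sign}

Put
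\[
v_l(x^l):=\cos(n_lu)+\sin\Big(\frac{\pi\Phi_l}{2R_{l-1}}\Big).
\]
If $\vartheta$ is uniform on the circle and $|a|\le1$, then $\E\sgn(\cos\vartheta+\sin\frac{\pi a}2)=a$ and $\PP(|\cos\vartheta+a|\le r)\le C\sqrt r$. Suppose that $x^l$ is Gaussian, and that the conditional variance of $u$ given $x_0,\dots,x_l$ is at least $\frac18$. Then the conditional law of $n_lu$ modulo $2\pi$ is within $e^{-cn_l^2}$ of the uniform law in total variation. Hence
\begin{equation}\label{dither}
\big|\E[R_{l-1}\sgn v_l-\Phi_l]\big|\le Ce^{-cn_l^2},\qquad\PP\big(|v_l|<\Xi_l^{-8}\big)\le C\,\Xi_l^{-4}.
\end{equation}

By Proposition \ref{prop-stage}(i) and the chain rule, the derivatives of $v_l$ of order at most $3$ in each variable are bounded by $e^{Cl^3}P^{12n_l}$ on $|x^l|_\infty\le4n_l$. Lemma \ref{lem-fourier} gives a trigonometric series $\tilde v_l$ with
\begin{equation}\label{vtilde}
\tilde v_l=v_l\ \text{ on }\{|x^l|_\infty\le3n_l\},\qquad\|\tilde v_l\|_*\le\Xi_l .
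\end{equation}

\subsection{Construction of the generator}

Put $s_l':=(1+8.25w)t_l$. The interval $(s_l',t_{l-1}]$ is idle. In $(s'_l,s_l]$ choose three disjoint closed intervals $I_l^1<I_l^2<I_l^3$ of length $wt_l/10$, the last of which ends at $s_l$. The coefficients $\varphi,\psi,\mu$ are zero except where we define them.

Apply Lemma \ref{lem-insert} on $I_l^2$ to $h=\Xi_{l+1}^{-3}\tilde v_{l+1}$, with $\Xi=\Xi_{l+1}$. This defines $\mu(s,\cdot)$ and a function $f(s,\cdot)$ for $s\in I_l^2$. Put $\psi(t,s,y):=\omega_l(t)f(s,y)$ for $s\in I^2_l$. Here $\omega_l$ is a continuous cutoff, equal to $1$ on $I_l^1$ and supported strictly between $s_l'$ and $I_l^2$. If $s''$ is the right end of $I^2_l$, every solution of \eqref{FBSVIE} satisfies
\[
\bar Y_t=\Xi_{l+1}^{-3}\,\E_t\big[\tilde v_{l+1}(x^{l+1}_{s''})\big],\qquad t\in I_l^1 .
\]
For $s\in I_l^1$ put
\[
\varphi(s,y):=\frac{\iota_l}{|I_l^1|}\max\big(-1,\min(1,2\Xi_{l+1}^{11}y)\big),\qquad\text{and let}\qquad\mathcal I_l:=\int_{I_l^1}\varphi(s,\bar Y_s)ds .
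\]
By (F1) and \eqref{vtilde}, all these coefficients and their Lipschitz constants are at most $1/l$.

On $I_l^3$ we shall define $\mu$ and $\varphi$ by Lemma \ref{lem-insert}, with $\Xi=\Xi_l$ and $\varphi=f$, for a series $h_l(x^{\le l})$. We choose these series inductively so that the following holds.

\medskip
\noindent$(\mathrm H_l)$ {\it There is a Borel function $\Gamma_l$ with $|\Gamma_l|\le2-1/l$ such that every solution with $t_0\le t_l$ satisfies
\[
Y_t=\E_t[\xi_l]\ \text{ for }t\in[t_l,s_l'],\qquad\xi_l:=\Gamma_l(x^{\le l}_{s_l})+\mathcal I_l .
\]
Moreover, $\Gamma_l=\bar\Phi_l$ on the box}
\[
\mathcal B_l:=\big\{|x^j|_\infty\le\e_j(1+1/l)\text{ for }j<l,\quad|x^l|_\infty\le n_l\big\}.
\]
Here $\bar\Phi_l:=\E\Phi_l(\cdot+\zeta_l)$, and $\zeta_l$ is the Gaussian increment of $x^{\le l}$ over $[s_l,t_{l-1}]$. Note that $\bar\Phi_l\pm\iota_l$ is the value at time $s_l$ of the field $U^\pm$ of stage $l$.

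For $l=l_0$, let $\Gamma_{l_0}=h_{l_0}$ be a series given by Lemma \ref{lem-fourier} which equals $\bar\Phi_{l_0}$ on $\mathcal B_{l_0}$. The resulting $\varphi$ is bounded and Lipschitz on $I^3_{l_0}$. This is the only place where $\varphi$ has a large constant.

Assume $(\mathrm H_l)$. The coefficients are now defined on $[t_l,T]$. If \eqref{FBSVIE} is not uniquely solvable from $(t_l,X^0)$ for some $X^0$, we set all remaining $h_j$ to zero, and alternative (a) holds. So suppose that it is uniquely solvable for every $X^0$.

On $[t_l,T]$, the generator $\varphi(s,\bar Y_s)$ is an explicit Lipschitz function of those coordinates in $x^{\le l+1}_s$ whose weights lie to the right of $s$. Solving \eqref{FBSVIE} is therefore equivalent to solving a finite-dimensional FBSDE for these coordinates and $Y$. Every initial point occurs, since the weights are linearly independent. The pairs (initial point, solution) form a closed subset of $\R^N\times L^2$ which projects bijectively onto $\R^N$. By the Lusin--Souslin theorem, the solution is a Borel function of the initial point. Let $\mathcal U_l(x^{\le l+1})$ be its value $Y_{t_l}$. Conditioning on $\mathcal F_{t_l}$ shows that every solution started earlier continues after $t_l$ as this one. In particular it has $Y_{t_l}=\mathcal U_l(x_{t_l}^{\le l+1})$.

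\begin{lemma}\label{lem-channel}
Suppose that the initial point at time $t_l$ satisfies
\begin{equation}\label{good}
|x^j|_\infty\le\e_j(1+l^{-1}-l^{-3})\ \text{ for }j\le l,\qquad|x^{l+1}|_\infty\le3n_{l+1},\qquad\pm v_{l+1}(x^{l+1})\ge\Xi_{l+1}^{-8}.
\end{equation}
Then $\xi_l=\bar\Phi_l(x^l_{s_l})\pm\iota_l$ outside an event of probability $e^{-cn_l^2}$, and $|\mathcal U_l\mp R_l|\le2\iota_l$.
\end{lemma}

\begin{proof}
We apply \eqref{tail} on $[t_l,s_l]$. By (F2), a coordinate of a stage $j<l$ has quadratic variation at most $C\e_j^24^{-l}$. Those of stage $l$ have bounded quadratic variation. By (F3), those of stage $l+1$ have quadratic variation at most $C\Xi_{l+1}^{-22}$. So outside an event of probability $e^{-cn_l^2}$, we have $x^{\le l}_{s_l}\in\mathcal B_l$, and no coordinate of stage $l+1$ moves by more than $\Xi_{l+1}^{-10}$.

On this event, \eqref{vtilde} gives $\pm\bar Y_t\ge\frac12\Xi_{l+1}^{-11}$ on $I_l^1$. Thus $\mathcal I_l=\pm\iota_l$, which proves the first assertion.

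Since $(s_l',s_l]$ is idle, $(x^l,\E_\cdot[\xi_l])$ is a martingale pair on $[t_l,s_l]$. Proposition \ref{prop-stage}(ii), (iii) and \eqref{budget} give
\[
|\mathcal U_l\mp R_l|\le e^{Cn_l-cn_l^2}+\big(2\e_l\sqrt{l+1}\big)^{Q+1}\le2\iota_l .\qedhere
\]
\end{proof}

We now construct $h_{l+1}$. Write $n=n_{l+1}$ and $\Xi=\Xi_{l+1}$. Split $\zeta_{l+1}=\zeta'+\zeta''$ in law into two independent Gaussian vectors with the same covariance, and put
\[
\mathcal E_1:=\E\big[(\mathcal U_l-\Phi_{l+1})(\cdot+\zeta')\big],\qquad\mathcal E:=\E\big[\mathcal E_1(\cdot+\zeta'')\big]=\E\big[\mathcal U_l(\cdot+\zeta_{l+1})\big]-\bar\Phi_{l+1}.
\]
For $i=2,3$ define the boxes
\[
\mathcal B^{(i)}:=\big\{|x^j|_\infty\le\e_j(1+l^{-1}-i\,l^{-3})\text{ for }j\le l,\quad|x^{l+1}|_\infty\le(7-i)n/2\big\}.
\]
By (F4), \eqref{dither} applies to $\zeta'$. Together with (F2), \eqref{tail} and Lemma \ref{lem-channel}, it gives $|\mathcal E_1|\le C\Xi^{-4}$ on $\mathcal B^{(2)}$. Also $|\mathcal E_1|\le4$ everywhere. Hence $\|\mathcal E_1(x+\zeta'')\|_{L^2}\le C\Xi^{-4}$ for $x\in\mathcal B^{(3)}$.

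Apply \eqref{smooth} and Lemma \ref{lem-fourier} on $\mathcal B^{(3)}$. By Lemma \ref{lem-cov}, we may take for $s_i$ the normalizing factors of that lemma multiplied by $e^{-(l+1)^6}$. There are at most $l^2$ variables. Each ratio $r_i/s_i$ is at most $e^{Cl^6}$, except for the single variable $\theta$ of stage $l+1$, which has an extra factor $P^{2n}$. Also $\sum s_i^{-1}\le e^{Cl^6}P^{8n}$. We obtain a series $h_{l+1}$ with
\[
h_{l+1}=-\mathcal E\ \text{ on }\mathcal B_{l+1},\qquad\|h_{l+1}\|_*\le e^{Cl^8}P^{10n}\,\Xi^{-4}\le\Xi^{-3}.
\]
The coefficients that Lemma \ref{lem-insert} produces on $I^3_{l+1}$, and their Lipschitz constants, are at most $1/l$. Finally, $(\mathrm H_{l+1})$ holds with
\[
\Gamma_{l+1}:=\E\big[\mathcal U_l(\cdot+\zeta_{l+1})\big]+h_{l+1},\qquad|\Gamma_{l+1}|\le2-\frac1l+\iota_l+\Xi^{-3}\le2-\frac1{l+1}.
\]

This completes the induction. Whether or not it stops, the coefficients satisfy Theorem \ref{main}(i). They satisfy (ii) because $\mu$ and $\psi$ are continuous in $t$ within each stage and tend to zero uniformly as $l\to\infty$.

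\subsection{Two solutions}

Suppose that the induction never stops. We construct a solution from $(0,0)$ with $Y_0=1$. The construction for $Y_0=-1$ is the same with the signs reversed.

For each $l$, drive the forward equation by the deterministic volatility $\sigma(\cdot,1)$ on $[0,t_l]$. From $t_l$ on, continue with the unique solution, and call its backward component $Y^l$. At time $t_l$ the coordinates are Gaussian. By (F2) and \eqref{tail}, the first two conditions in \eqref{good} fail with probability at most $e^{-cl}$. By Proposition \ref{prop-stage}(iv) and \eqref{dither},
\[
R_l\,\E[\sgn v_{l+1}]\ge R_{l+2}-Ce^{-cl}.
\]
Since $R_l-R_{l+2}\le2l^{-2}$, condition \eqref{good} holds with the plus sign with probability at least $1-Cl^{-2}$.

On that event, Lemma \ref{lem-channel} and $|\Phi_l|\le R_{l-1}$ give
\[
|Y^l_{t_l}-R_l|\le2\iota_l,\qquad\E_{t_l}(R_{l-1}-\xi_l)^+=R_{l-1}-Y^l_{t_l}+\E_{t_l}(\xi_l-R_{l-1})^+\le Cl^{-2}.
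\]
By Doob's inequality, the event
\[
A_l:=\big\{|Y^l_{t_l}-R_l|\le2\iota_l,\quad Y^l\ge\tfrac12\text{ on }[t_l,s_l']\big\}
\]
has probability at least $1-Cl^{-2}$. On $A_l$, \eqref{plateau} gives $\sigma(t,Y^l_t)=\sigma(t,1)$ on $[t_l,t_{l-1}]$. By uniqueness from $t_{l-1}$, we then have $Y^l=Y^{l-1}$ on $[t_{l-1},T]$.

By the Borel--Cantelli lemma, almost surely $A_l$ occurs for all large $l$. So the processes $Y^l$ stabilize on every interval $[t,T]$ with $t>0$, to an adapted process $Y$. Define $X$ and $\bar Y$ from $Y$ by the first and third equations of \eqref{FBSVIE}, with $t_0=0$ and $X^0=0$. On $\bigcap_{j>l}A_j$, the volatility $\sigma(\cdot,Y)$ coincides on $(0,T]$ with that of the $l$th approximation, and hence so do all coordinates. Since $\varphi$ is bounded, dominated convergence gives
\[
Y_t=\E_t\int_t^T\varphi(s,\bar Y_s)ds,\qquad t>0 .
\]
The right side extends continuously to $t=0$, and martingale representation provides $Z$. We have obtained a solution of \eqref{FBSVIE} on $[0,T]$, with $Y_0=\lim_lY_{t_l}=\lim_lR_l=1$. Thus alternative (b) holds, and Theorem \ref{main} is proved. \qed

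\begin{remark}\label{rem-scope}
(i) The proof does not decide which of (a) and (b) occurs. In either case there is no decoupling field regular enough to yield existence and uniqueness from all initial data. So ellipticity alone cannot supply the hypothesis of the four step scheme in this class of equations.

(ii) Our coefficients are only measurable in the integration variable $s$. This is allowed by the standing assumptions in \cite[Section 2]{WYZ}, but \cite{MPY,Del} assume that $\sigma$ is continuous. The difference does not account for the theorem. When $H=\frac12$, the equation for $Y$ with a bounded generator that is Lipschitz in $X_s$ is a uniformly parabolic equation in three space variables. Its gradient bound follows from \cite{KS} and the Schauder estimates for coefficients measurable in time \cite{Lor}.

(iii) We do not know whether a counterexample exists with coefficients that are smooth in all variables. The method also says nothing about kernels that are analytic at the origin, since Lemma \ref{lem-weight} is used at arbitrarily small scales.
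\end{remark}

\end{document}
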